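\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Light Rings and Almost Critical Orbits\\ of Gravitating Magnetic Monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metric of a gravitating 't~Hooft--Polyakov monopole is not known in closed form, and its orbits have been explored numerically. We derive their structure from the field equations. For vanishing Higgs mass every fundamental monopole has at most two light rings, and exactly two if $2m/r$ exceeds $3/4$ somewhere. Near criticality we also determine all potential wells for massive particles. For any Higgs mass we prove a uniform bound on the Kretschmann scalar, which excludes a divergence suggested by numerical work. For monopoles approaching the extremal Reissner--Nordstr\"om solution we prove scaling laws for the redshift, for the proper time spent in the interior, and for the sharp bend of the orbits at the quasi--horizon.
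\end{abstract}

\section{Introduction}

A compact object without a horizon can hold light on bound orbits. Whether it does is decided by its circular null geodesics, or light rings. These come in pairs \cite{CBH} unless they are degenerate \cite{Hod}, and a stable one makes waves decay very slowly \cite{Keir}. The general theorems give no upper bound on their number. One can count them when the metric is explicit, as for charged dust stars \cite{Guo}, but for non-Abelian solitons it usually is not.

Gravitating monopoles \cite{mono,gmono,BFM2} are such solitons. They depend on a gravitational coupling $\alpha$ and a Higgs coupling $\beta$. At critical couplings
\[
\eps=\min\,(1/g_{rr})
\]
tends to zero, and the place of the minimum is called the quasi--horizon. Kagramanova, Kunz and L\"ammerzahl \cite{KKL} integrated the geodesic equations for five pairs $(\alpha,\beta)$. At strong coupling they found bound light rays and two separate regions of bound particle motion. Near criticality their orbits bend abruptly at the quasi--horizon and cross the interior almost radially, in almost no proper time. Their data also suggested that the Kretschmann scalar diverges in the limit.

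The closest analytic work is that of Breitenlohner, Forg\'acs and Maison \cite{BFM2} and of Lue and Weinberg \cite{LW1,LW2}. In \cite{BFM2} the limiting throat is identified as a fixed point of the field equations and its linear modes are computed. We use the variables of that paper. Lue and Weinberg observed a power law $\sqrt{-g_{tt}(0)}\sim\eps^q$, with $q$ between about $0.7$ and $1$. They also estimated crossing times and tidal forces, and remarked that probes pass straight through the center. Their formal expansion at the horizon contains an amplitude $p_{\rm int}$ with several admissible values, and cutting it off at a distance $\sqrt\eps$ gives $q=p_{\rm int}^2/4$. Our exponent is one of these values. What we add on this point is a proof of the law and the rule that selects the value.

We prove the following.
\begin{enumerate}
\item For $\beta=0$ and any $\alpha$, a fundamental monopole has at most two light rings. It has two if $\eps<1/4$ and none if $\eps\ge4/9$. For small $\eps$ we classify the particle potential at every angular momentum (Theorems \ref{th:rings} and \ref{th:wells}). The main tool is a pointwise inequality that replaces the Bogomolny equations in the presence of gravity.
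\item For all $\beta$ the Kretschmann scalar stays bounded as $\eps\to0$ (Theorem \ref{th:curv}). This corrects \cite{KKL} and confirms the picture of \cite{BFM2,LZ}.
\item In the Reissner--Nordstr\"om limit the metric and the orbits have explicit scaling forms (Theorems \ref{th:scale}, \ref{th:bps} and \ref{th:orbit}). The proper time inside the quasi--horizon is of order $\eps^{1/2}$, which is much larger than the estimate $\eps^q$ of \cite{LW2}.
\end{enumerate}
These are statements about all solutions in the classes defined below. We do not prove that solutions exist. Existence is a theorem for $\beta=0$ and weak gravity \cite{Oli}, and the almost critical solutions are known numerically \cite{gmono,BFM2,LW1}.

Section \ref{s:eom} recalls the geodesic equations. Section \ref{s:mono} contains the field equations and the estimates valid at all couplings, and Section \ref{s:crit} treats the critical limit. The orbits are obtained in Section \ref{s:motion}, and we conclude in Section \ref{s:concl}.

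\section{Geodesic equations and potential}\label{s:eom}

We write the metric as
\begin{equation}
ds^2=-A^2dt^2+r^2\,(dx^2+d\vartheta^2+\sin^2\vartheta\,d\varphi^2)
\end{equation}
and denote $d/dx$ by a dot. We set
\begin{equation}
N=\dot r/r,\qquad g=\dot A/A,\qquad \kappa=g+N,\qquad f=g/N .
\end{equation}
In Schwarzschild coordinates $N^2=1/g_{rr}=1-2m/r$. We normalize $A\to1$ at infinity and write $A_0$ for its central value.

Let $\eta=1$ for particles and $\eta=0$ for light. An equatorial geodesic with energy $E$ and angular momentum $L$ moves in the potential $U=A^2(\eta+L^2/r^2)$. On an outgoing leg
\begin{equation}\label{geo}
\frac{d\tau}{dx}=\frac{rA}{\sqrt{E^2-U}},\qquad
\frac{d\varphi}{dx}=\frac{LA}{r\sqrt{E^2-U}},\qquad
\frac{dt}{dx}=\frac{Er}{A\sqrt{E^2-U}},
\end{equation}
where $\tau$ is the proper time or an affine parameter.

For light $\dot U=2(g-N)U$, so the light rings are the zeros of
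\[
F=g-N .
\]
For particles $U$ increases where $F\ge0$. Where $F<0$,
\begin{equation}\label{circ}
\dot U=\frac{2A^2(N-g)}{r^2}\,(\lambda-L^2),\qquad \lambda=\frac{r^2f}{1-f}.
\end{equation}
Circular orbits therefore lie at $\lambda=L^2$, and they are stable where $\dot\lambda>0$.

\section{The gravitating monopole}\label{s:mono}

\subsection{Field equations and boundary conditions}

We consider the static spherically symmetric $SU(2)$ Einstein--Yang--Mills--Higgs equations, with $\alpha^2=4\pi Gv^2$ and $\beta^2=M_H^2/2M_W^2$ as in \cite{KKL}. Our lengths are those of \cite{KKL} divided by $\alpha$, so the extremal Reissner--Nordstr\"om horizon lies at $r=1$. The gauge field function is $W$, and our Higgs function $H$ is $\alpha$ times theirs. Put
\begin{gather*}
u=-\dot W/r,\qquad V=\dot H,\qquad P=(1-W^2)/r,\qquad Z=WH,\\
\Theta=2u^2+V^2,\qquad \Lambda=\tfrac12\beta^2r^2(\alpha^2-H^2)^2 .
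\end{gather*}
The field equations (\cite{BFM2}, Eqs.~(9) and (10)) then read
\begin{equation}\label{sys}
\begin{aligned}
\dot r&=rN, & \dot N&=gN-\Theta, & \dot g&=-\kappa g+2u^2+P^2-\Lambda,\\
\dot W&=-ru, & \dot P&=2Wu-NP, & \dot u&=WP-rHZ-gu,\\
\dot H&=V, &&& \dot V&=2WZ-\kappa V-\beta^2r^2H(\alpha^2-H^2),
\end{aligned}
\end{equation}
with the constraint
\begin{equation}\label{con}
N^2+2gN=1+\Theta-P^2-2Z^2-\Lambda .
\end{equation}
They imply
\begin{align}
2\,dm/dr&=\Theta+P^2+2Z^2+\Lambda=1-N^2-2\dot N,\label{mass}\\
\dot\kappa&=1-\kappa^2+2(u^2-Z^2)-2\Lambda,\label{kap}\\
(N/A)^{\textstyle\cdot}&=-\Theta/A.\label{sig}
\end{align}

At a regular center $H=ar+O(r^3)$, $W=1-cr^2+O(r^4)$ and $N=1+O(r^2)$. The central data $(a,c)$ determine the solution, which depends continuously on them and on the couplings \cite{BFM2}.

A \emph{monopole} is such a solution on $0\le r<\infty$ with $N>0$, finite mass, $W\to0$ and $H\to\alpha$. It has $0<N<1$ for $r>0$, and $x$ runs over $\mathbb R$. The maximum principle gives $|W|\le1$ and $|H|\le\alpha$. We call a monopole \emph{fundamental} if $u>0$ and $V>0$. Then $W$ falls from $1$ to $0$ and $H$ rises from $0$ to $\alpha$, as on the numerically known branch that starts in flat space.

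\subsection{Curvature invariants}

For $\Gamma=g+2N$ the equations give
\[
\dot\Gamma=1-\tfrac14\Gamma^2-\tfrac34g^2-V^2-2Z^2-2\Lambda\le1-\tfrac14\Gamma^2 .
\]
At the center $\Gamma\to2$, and a value below $-2$ would lead to blow-up at finite $x$. This argument is familiar from Einstein--Yang--Mills theory \cite{BFM3}. Together with (\ref{mass}) it shows that every monopole obeys
\begin{equation}\label{apri}
|g+2N|\le2,\qquad \int_x^{x+1}(\Theta+P^2+2Z^2+\Lambda)\,dx\le3 .
\end{equation}
The Kretschmann scalar is
\begin{equation}\label{K}
K=\frac4{r^4}\Big[(1-N^2)^2+2\dot N^2+2g^2N^2+(\dot g+g^2-gN)^2\Big].
\end{equation}

\begin{theorem}\label{th:curv}
For $(\alpha,\beta)$ in a bounded set, the central data and $\sup K$ are bounded uniformly over all monopoles. For $\beta=0$ the bound on the central data holds without restriction on $\alpha$.
\end{theorem}

\begin{proof}
The center is the fixed point $W=N=1$, $r=g=P=u=H=V=0$ of the polynomial system (\ref{sys}). Its eigenvalues are $1,1,1,0,0,-1,-2,-2$. Regular solutions lie on the three-dimensional unstable manifold. This manifold has local coordinates $(r,P,H)$ and is tangent to $u=P$, $V=H$, $W=N=1$, $g=0$.

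Fix a small $\delta$, and put $x=0$ where first $r^2+P^2+H^2=\delta^2$. For $x\le0$ we have, with uniform constants,
\begin{equation}\label{near}
P,\,u,\,H,\,V=O(e^x),\qquad 1-N,\ g=O(e^{2x}),\qquad r\asymp r(0)e^x .
\end{equation}
We claim that $r(0)$ is bounded away from zero. Otherwise a subsequence converges to an orbit with $r\equiv0$ and $W\equiv1$ that obeys (\ref{apri}) and $0\le N\le1$. This orbit exists for all $x$, since its equations for $P,u,H,V$ are linear with bounded coefficients. On it $\Xi=Pu+HV$ is positive at $x=0$, and
\[
\dot\Xi=2u^2+P^2+V^2+2H^2-\kappa\,\Xi\ge(2\sqrt2-2)\,\Xi .
\]
So $\Theta+P^2+2Z^2\ge2\sqrt2\,\Xi$ grows exponentially, which contradicts (\ref{apri}).

Now (\ref{near}) bounds the central data. With (\ref{sys}) it also bounds $K$ for $x\le0$. If $\beta=0$, the system does not contain $\alpha$.

For $x\ge0$ we use the proper distance, $dl=r\,dx$:
\[
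W_{ll}+\frac grW_l=W\Big(H^2-\frac Pr\Big),\qquad
H_{ll}+\frac\Gamma rH_l=H\Big(\frac{2W^2}{r^2}-\beta^2(\alpha^2-H^2)\Big).
\]
The functions, the coefficients and the right hand sides are bounded. By the mean value theorem and Gronwall's inequality, so are $W_l=-u$ and $H_l=V/r$. Hence $\dot N/r^2$ and $\dot g/r^2$ are bounded, and so is (\ref{K}).
\end{proof}

\subsection{Bogomolny inequalities for $\beta=0$}

The flat monopole with $\beta=0$ satisfies the Bogomolny equations $u=Z$ and $V=P$. Gravity turns them into inequalities. Let $s=u/W$.

\begin{lemma}\label{le:bog}
A fundamental monopole with $\beta=0$ satisfies everywhere
\begin{equation}\label{bog}
u\ge Z,\qquad V\le P,\qquad \kappa\ge1,\qquad 0<g\le sP .
\end{equation}
\end{lemma}

\begin{proof}
We have $g>0$ because $(rAg)^{\textstyle\cdot}=rA(2u^2+P^2)$. Define
\[
e=P-g,\qquad \chi=sP-g,\qquad d=s-H,\qquad Q=r(gH-P+V).
\]
All four vanish at the center, and (\ref{sys}) gives
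\begin{align}
\dot e&=-(\kappa+P)e+2W^2s(1-s),\label{e}\\
\dot\chi&=-\kappa\chi+(1-W^2)(s^2-H^2),\label{chi}\\
\dot s&=P(1-s^2)+s\chi+r(s^2-H^2),\label{s}\\
\dot d&=\big(r(s+H)-g\big)d-Q/r,\label{d}\\
\dot Q&=r\big[H(2u^2+P^2-g^2)-2W^2d\big].\label{Q}
\end{align}

\emph{Step 1: $g<P$ wherever $s<1$ and $H\le1$.} Let $x_1\le\infty$ be the first point with $s=1$. By (\ref{e}), $e>0$ up to and including $x_1$. It remains to exclude later points with $s<1$ and $H\le1$.

Since $H$ increases, we may assume $H(x_1)\le1$. At $x_1$ we have $\chi=e>0$, and (\ref{chi}) keeps $\chi$ positive as long as $s\ge1\ge H$. At $s=1$, Eq.~(\ref{s}) then gives $\dot s=\chi+r(1-H^2)>0$. So $s$ crosses $1$ at $x_1$ and cannot return to it while $H\le1$.

\emph{Step 2: $d\ge0$.} Suppose $d<0$ on a maximal interval $I$. At its left end $Q\ge0$, either by (\ref{d}) or because that end is the center.

Consider a point of $I$ with $Q\le0$. If $H\le1$ there, then $s<1$, and $g<P$ by Step 1. If $H>1$, then $g<gH\le P-V<P$. In both cases (\ref{Q}) gives $\dot Q>0$. Following $Q$ backwards from such a point would make it negative at the left end. Hence $Q>0$ on $I$.

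By (\ref{d}), $d$ then never returns to zero. Since $rH\to\infty$ and $g\le2$, it tends to $-\infty$. This contradicts $d>-\alpha$, so $u\ge Z$.

The remaining inequalities follow by integrating (\ref{chi}), (\ref{kap}) and
$\big(r(P-V)\big)^{\textstyle\cdot}=r(2W^2d+gV)$ from the center.
\end{proof}

\section{Almost critical space--times}\label{s:crit}

\subsection{Core, throat and exterior}

Consider fundamental monopoles with $(\alpha_n,\beta_n)\to(\alpha,\beta)$, where either $\beta>0$ or all $\beta_n=0$. We now fix the origin of $x$ by $re^{-x}\to1$ at the center. Suppose that the central data converge, and call the solution with the limiting data the \emph{core}.

We speak of a \emph{Coulomb sequence} if the core exists for all $x$, has $N>0$, and satisfies
\begin{equation}\label{fix}
(r,N,g,W,u,H,V)\to(1,0,1,0,0,\alpha,0)\qquad(x\to\infty).
\end{equation}
This is the behavior found numerically for small and moderate $\beta$ \cite{BFM2,LW1}. For $\beta=0$ we shall prove that it is the only possibility. Nothing is assumed about the exterior or about rates of convergence.

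We usually drop the index $n$. Let $h=\alpha_n-H$, and define $T$ by $r(T)=2$, so that $T\to\infty$. A limit holds \emph{in the throat} if it holds along all $x_n$ with $x_n\to\infty$ and $T-x_n\to\infty$. Equivalently, the error is arbitrarily small on $[R,T-R]$ when first $R$ and then $n$ are large.

\begin{lemma}\label{le:geom}
For a Coulomb sequence the limit (\ref{fix}) holds in the throat, and $\alpha^2\ge3/4$. On compact subsets of $r>1$, both $A$ and $N$ tend to $1-1/r$ with all derivatives. Moreover $m\to1-1/(2r)$ uniformly on $r\ge2$.
\end{lemma}

\begin{proof}
Choose $X_n\to\infty$ so slowly that the solutions approach the core uniformly on $x\le X_n$. By monotonicity $W,h\to0$ uniformly on $x\ge X_n$.

On the part of this range where $r\le r_1$, for any fixed $r_1$, the second order equations for $W$ and $h$ have bounded coefficients. So $u,V\to0$ uniformly there. Then (\ref{kap}) reads $\dot\kappa=1-\kappa^2+o(1)$, and $\kappa(X_n)\to1$ gives $\kappa\to1$ uniformly. The constraint yields
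\begin{equation}\label{ern}
N=1-1/r+o(1),\qquad g=1/r+o(1).
\end{equation}
Thus $r(T+\xi)\to1+e^\xi$ for fixed $\xi$, and (\ref{fix}) holds in the throat.

The positive function $p=rs=-\dot W/W$ satisfies
\begin{equation}\label{ric}
\dot p=p^2+(N-g)p+1-W^2-r^2H^2 .
\end{equation}
It is uniformly bounded on $r\le r_1$, since a large value would lead to blow-up. Its translates in the throat therefore converge, along subsequences, to bounded solutions on $\mathbb R$ of
\begin{equation}\label{ric0}
\dot p=p^2-p+1-\alpha^2 .
\end{equation}
Such solutions exist only if $\alpha^2\ge3/4$.

To control large radii, take $r_1$ so large that $r^2H^2\ge2$ for $r\ge r_1$. There $W^2P/r\le Z^2/2$, and $h\le H$ for large $n$. We integrate the identities
\begin{align*}
(AuW)^{\textstyle\cdot}&=rA\,\big[W^2P/r-Z^2-u^2\big],\\
(rAVh)^{\textstyle\cdot}&=rA\,\big[2W^2Hh-V^2-\beta_n^2r^2H(\alpha_n+H)h^2\big]
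\end{align*}
outwards from $r_1$. The differentiated quantities are positive. Also $rA\,dx=(A/N)\,dr$, and $A/N$ increases by (\ref{sig}). Hence
\[
\int_{r_1}^\infty(\Theta+2Z^2+\Lambda)\,dr\le C\,(uW+rVh)\big|_{r_1}\to0 .
\]
By (\ref{mass}) this gives the limit of $m$. Then $\ln(N/A)=\int_r^\infty\Theta\,dr/(rN^2)\to0$ for $r>1$. The derivatives converge by (\ref{sys}).
\end{proof}

\subsection{Decay of the matter fields}

We define
\begin{equation}\label{Delta}
\Delta_W=\tfrac12+\sqrt{\alpha^2-\tfrac34},\qquad
\Delta_H=\tfrac12+\sqrt{\tfrac14+2\alpha^2\beta^2},\qquad
\Delta=\min(\Delta_W,\Delta_H).
\end{equation}
The linear matter modes at (\ref{fix}) are $e^{-\Delta_ix}$ and $e^{(\Delta_i-1)x}$, with $i=W,H$ \cite{BFM2}. Linearization does not tell us which of them are excited. For $\alpha<1$, for instance, both gauge modes decay, and the slower one turns out to be absent.

\begin{lemma}\label{le:decay}
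In the throat $p\to\Delta_W$, and $\Theta(x_n+\xi)/\Theta(x_n)\to e^{-2\Delta\xi}$ locally uniformly in $\xi$. If $\Delta_H<2\Delta_W$, then also $\dot V/V\to-\Delta_H$.
\end{lemma}

\begin{proof}
\emph{Gauge field.} If $\alpha^2=3/4$, the only bounded solution of (\ref{ric0}) on $\mathbb R$ is $p=1/2=\Delta_W$.

Let $\alpha^2>3/4$. By (\ref{ern}), the right hand side of (\ref{ric}) at $p=1/2$ approaches $7/4-1/r-\alpha^2r^2$, which is negative for all $r\ge1$. If a limit of $p(T+\xi)$ were at most $1/2$ at some point, it would stay so, and the term $-\alpha^2r^2$ would eventually make it negative. Hence $p(T)>1/2$ for large $n$. The same sign gives $p>1/2$ on $[R,T]$ for large $R$ and $n$. The only bounded solution of (\ref{ric0}) on $\mathbb R$ with $p\ge1/2$ is $\Delta_W$.

\emph{Higgs field.} We have $\dot h=-V$ and
\[
\dot V=-\kappa V-\beta_n^2r^2H(\alpha_n+H)h+2W^2H .
\]
Let $Y=V+\beta_nh$. Along a subsequence one of two cases holds at $x_n$.

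(a) $W^2/Y\to0$. Divide by $Y(x_n)$ and pass to the limit. For $\beta>0$ we get a nonzero solution of $\ddot h+\dot h=2\alpha^2\beta^2h$ that is nonnegative and nonincreasing on $\mathbb R$. It must be a multiple of $e^{-\Delta_H\xi}$. For $\beta=0$ we get $\dot V=-V$. In both cases $\dot V/V\to-\Delta_H$.

(b) $Y/W^2$ is bounded. Then $V/W\to0$. Dividing by $W^2(x_n)$, we get in the limit a nonnegative solution on $\mathbb R$ of
\[
\ddot V+\dot V-2\alpha^2\beta^2V=-4\alpha\Delta_We^{-2\Delta_W\xi}.
\]
If $\Delta_H<2\Delta_W$, the particular solution proportional to $e^{-2\Delta_W\xi}$ is negative and dominates as $\xi\to-\infty$. So (b) requires $\Delta_H\ge2\Delta_W$.

It follows that $V/W$ has logarithmic derivative $\Delta_W-\Delta_H+o(1)$ wherever it is bounded below in the throat. If $\Delta_H<2\Delta_W$, this holds throughout the throat. At a suitable fixed large $x$ the ratio converges to a positive finite value, because the core is analytic with $W>0$ and $H$ nonconstant.

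Hence in the throat $V/W\to0$ if $\Delta_W<\Delta_H$, and $V/W\to\infty$ if $\Delta_H<\Delta_W$. If the exponents agree, $V$ and $W$ decay at the same rate. Since $u/W\to\Delta_W$, the claim on $\Theta$ follows in each case.
\end{proof}

\subsection{The metric at the quasi--horizon}

Let $x_*$ be a point where $N$ takes its minimum $\sqrt\eps$. A star denotes values at this point.

\begin{theorem}\label{th:scale}
For a Coulomb sequence put
\begin{equation}
q=\frac12+\frac1{4\Delta},\qquad z=e^{x-x_*}.
\end{equation}
Then $\eps\to0$, $K_*\to8$ and $A_0=\eps^{\,q+o(1)}$. Locally uniformly in $z\in(0,\infty)$,
\begin{equation}\label{prof}
\frac A{\sqrt\eps}\to\frac z{2q},\qquad
\frac N{\sqrt\eps}\to\frac1{2q}\Big(z+\frac{z^{-2\Delta}}{2\Delta}\Big),\qquad
\frac\Theta{\sqrt\eps}\to z^{-2\Delta}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{le:geom}, $N\to0$ in the throat. For fixed $R$ it is bounded below on $x\le R$ and on $x\ge T-R$. So $\eps\to0$ and $x_*$ lies in the throat. Then (\ref{K}) gives $K_*\to8$.

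For a fixed large $R$, Eq.~(\ref{sig}) gives
\[
\frac NA(x)=\frac NA(T-R)+\int_x^{T-R}\frac\Theta A\,dx .
\]
The first term tends to $1$. By Lemma \ref{le:decay} and $g\to1$, the integrand decays uniformly exponentially on $[R,T-R]$, with limiting rate $1+2\Delta$ in the throat. Dominated convergence gives, in the throat,
\begin{equation}\label{match}
N=\Big(A+\frac\Theta{1+2\Delta}\Big)\big(1+o(1)\big).
\end{equation}
At $x_*$ we have $\dot N=0$, so $\Theta_*=g_*N_*\sim\sqrt\eps$. Then (\ref{match}) gives $A_*\sim\sqrt\eps/(2q)$, and (\ref{prof}) follows.

Finally $\ln\Theta_*=-(2\Delta+o(1))x_*$ and $\ln(A_*/A_0)=(1+o(1))x_*$. Eliminating $x_*$ gives the law for $A_0$.
\end{proof}

Since $\Delta\ge1/2$, we have $1/2<q\le1$. This accounts for the upper end of the range reported in \cite{LW2}.

\subsection{The critical limit for $\beta=0$}

\begin{theorem}\label{th:bps}
Every sequence of fundamental monopoles with $\beta=0$ and $\eps\to0$ contains a Coulomb sequence. Its limiting coupling satisfies $\alpha>1$, so $\Delta=1$ and $q=3/4$. There are absolute constants $\eps_0,C>0$ such that every fundamental monopole with $\beta=0$ and $\eps<\eps_0$ obeys
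\[
C^{-1}\eps^{3/4}\le A_0\le C\eps^{3/4}.
\]
\end{theorem}

\begin{proof}
\emph{The limit.} By Theorem \ref{th:curv} we may assume that the central data converge. From $\kappa\ge1$ and $2WZ\le2Wu=-(W^2)^{\textstyle\cdot}/r$ we get
\begin{equation}\label{tail}
0\le\alpha_n-H(x)\le\int_x^\infty\kappa V\,dx\le V(x)+W^2(x)/r(x).
\end{equation}
So $\alpha_n$ is bounded. As in Theorem \ref{th:curv}, all variables are then bounded on bounded $x$-intervals, and the core exists for all $x$. It has $N>0$. Indeed $\dot N\le2N$, so a zero would force $N=0$ from there on, and then everywhere by analyticity.

The same inequality gives $N\to0$ on $[x_*,x_*+1]$. On this interval $\int\Theta\to0$ by (\ref{sys}), $\int Z^2\to0$ by (\ref{bog}), and so $\int P^2\to1$ by (\ref{con}). Since $P\le1/r_*$ there, $\limsup r_*\le1$. The core therefore has $r\le1$, for otherwise $N_*$ would stay bounded below.

On the core $r$, $W$ and $H$ are monotone and bounded, with bounded derivatives of all orders. Hence $N,u,V,\dot u\to0$, and $Z\le u$ tends to zero too. The constraint gives $P\to1$. The equation for $\dot u$ gives $W\to0$, so $r\to1$. Eq.~(\ref{kap}) with $\kappa\ge1$ gives $g\to1$. By (\ref{tail}), $\alpha_n$ tends to the limit $\alpha$ of $H$ on the core. This proves (\ref{fix}).

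\emph{The coupling.} The inequality $s\ge H$ gives $\Delta_W\ge\alpha$. Since $\Delta_W^2-\alpha^2=\Delta_W-1$, we get $\Delta_W\ge1$ and so $\alpha\ge1$.

Suppose $\alpha=1$. The limits of Lemma \ref{le:decay} hold on the core as $x\to\infty$. So $d\to0$, $1-H\sim V$, and $\Theta$ decays exponentially. By (\ref{sig}), so do $N$ and $1-r$. Eq.~(\ref{s}) can be written
\[
\dot d=(r-P)(s+H)\,d+s\chi+P(1-H^2)-V .
\]
The last three terms have a positive sum for large $x$, and $r-P$ is bounded below by the integrable function $r-1/r$. Thus $d\ge0$ cannot tend to zero. Hence $\alpha>1$, and $\Delta_W>\Delta_H=1$.

\emph{The amplitude.} We have $(rAV)^{\textstyle\cdot}=2rAW^2H$, and the right hand side decays in the throat at the rate $2\Delta_W-1>0$. By dominated convergence
\[
\frac{A_*V_*}{A_0}\to\Sigma=\int_{\rm core}2r\,\frac A{A_0}\,W^2H\,dx\in(0,\infty).
\]
Here $V_*^2\sim\Theta_*\sim\sqrt\eps$ and $A_*\sim\frac23\sqrt\eps$. So $A_0\eps^{-3/4}\to2/(3\Sigma)$. Every sequence with $\eps\to0$ has such a subsequence, which gives the uniform bounds.
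\end{proof}

\section{Motion in the field of the monopole}\label{s:motion}

\subsection{Orbits for $\beta=0$}

We first consider a fundamental monopole with $\beta=0$ and arbitrary $\alpha$. With $S=u^2+P^2+Z^2$, the field equations give
\begin{align}
(rAF)^{\textstyle\cdot}&=rA\,(2S-1),\label{F}\\
N\dot f&=2u^2+(1+f)P^2+2fZ^2-f.\label{f}
\end{align}
At a light ring, (\ref{F}) is the stability criterion of \cite{Hod}. The following lemma limits the number of light rings.

\begin{lemma}\label{le:last}
If $f\le1$ and $\dot f\le0$ at $x_0$, then $F<0$ for all $x>x_0$.
\end{lemma}

\begin{proof}
Write $w=W^2$, $b=1-w$, $p=rs$ and $y=rH$. Then $r^2S=b^2+w(p^2+y^2)$, and $p\ge y$ by Lemma \ref{le:bog}.

\emph{Step 1: the point $x_0$.} Divide (\ref{f}) by $1+f$ and use $u\ge Z$ and $f\le1$. This gives $S\le f/(1+f)=g/\kappa$. By (\ref{bog}), $g/\kappa\le sP$. So at $x_0$
\begin{equation}\label{x0}
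S\le\tfrac12,\qquad b^2+w(p^2+y^2)\le pb .
\end{equation}
Since $b^2+wp^2\ge2\sqrt w\,pb$, we have $w\le1/4$. The expression $b^2+wp^2-pb$ then decreases in $p$ on $[0,1]$ and equals $w^2>0$ at $p=1$. Hence $p>1$, and $r^2\ge2(b^2+w)\ge3/2$.

\emph{Step 2: $p-y\le4/9$ for $x\ge x_0$.} The function $\tilde F=F+2uW/r$ obeys
\[
\dot{\tilde F}=-\kappa\tilde F+2b/r^2-1\le-\kappa\tilde F+\tfrac13\qquad(x\ge x_0).
\]
At $x_0$ we have $\tilde F\le2uP\,W/b\le SW/b\le1/3$. Since $\kappa\ge1$, it follows that $g-N\le\tilde F\le1/3$ for $x\ge x_0$. With $g+2N\le2$ this gives $g\le8/9$.

For $D=p-y=rd$, Eq.~(\ref{d}) and $V\le P$ now give
\[
\dot D=(2y+D+N-g)D-Q\ge\big(D-\tfrac13\big)D+\big(2D-\tfrac89\big)y .
\]
If $D$ ever exceeded $4/9$, then $\dot D\ge D^2/4$ from there on, and $D$ would blow up at finite $x$.

\emph{Step 3: $w<1/6$ for $x\ge x_0$.} Insert $y\ge p-4/9>0$ into (\ref{x0}). The resulting quadratic inequality for $p$ has a solution only if
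\[
(1-w/9)^2\ge8w\big[(1-w)^2+16w/81\big].
\]
At $w=1/6$ the two sides are $2809/2916$ and $2828/2916$. On $[1/6,1/4]$ the left side decreases and the right side increases. So $w<1/6$ at $x_0$, and $w$ decreases afterwards.

\emph{Step 4: $\dot S<0$ wherever $x\ge x_0$ and $F\le0$.} From (\ref{sys}),
\[
\tfrac12r^2\dot S=3wpb+wy\,rV-2wy^2p-gwp^2-Nb^2 .
\]
Using $rV\le b\le1$ and $b/w>5$, we find
\[
\frac{r^2\dot S}{2wb}\le J-(gp^2+5N),\qquad J=3p+y-2y^2p .
\]
Since $0<g\le N$ and $g+N\ge1$,
\[
gp^2+5N=2g\,\frac{p^2+5}2+5(N-g)\ge\min\Big(\frac{p^2+5}2,\,5\Big).
\]
It remains to show that $J$ is smaller than this minimum for $0\le y\le p\le y+4/9$.

If $y^2\ge3/2$, then $J\le4y-2y^3\le\sqrt{3/2}<5/2$. Otherwise $p^2<5$, and we need $J-p^2/2<5/2$. For $0.9\le y<\sqrt{3/2}$, maximizing over all $p$ gives
\[
J-p^2/2\le y+\tfrac12(3-2y^2)^2<2.2 .
\]
For $y\le0.9$ the expression increases in $p$ up to $p=y+4/9$, where it equals
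\[
\tfrac{100}{81}+\tfrac{32}9y-\tfrac{25}{18}y^2-2y^3 .
\]
This function is concave. At $y=4/7$ its value is below $2.44$ and its slope lies between $0$ and $0.01$. So it stays below $2.45$ on $[0,0.9]$.

\emph{Step 5.} At $x_0$ we have $F\le0$, $S\le1/2$ and $\dot S<0$. By (\ref{F}), $F<0$ just after $x_0$. As long as $F<0$, $S$ keeps decreasing, and so does $rAF$. Hence $F$ never returns to zero.
\end{proof}

\begin{theorem}\label{th:rings}
A fundamental monopole with $\beta=0$ has at most two light rings. It has none if $\max(2m/r)\le5/9$, and exactly two if $\max(2m/r)>3/4$. A single light ring is degenerate. If there are two, at $r_-<r_+$, then:
\begin{enumerate}
\item The inner one is stable and the outer one is unstable. Light can oscillate between two turning points precisely when
\[
r_+/A(r_+)<L/E<r_-/A(r_-).
\]
\item For every $L>0$ there is exactly one circular particle orbit in $r<r_-$, and it is stable. There is none in $r_-\le r\le r_+$.
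\end{enumerate}
\end{theorem}

\begin{proof}
We have $F\to-1$ at the center. The same holds at infinity, because $0<g\le2(1-N)$. By Lemma \ref{le:last}, a zero of $F$ with $\dot F\le0$ is the last one. So either the first zero is degenerate and is the only one, or $F$ crosses upwards there and the next zero is the last.

At a light ring $3N=\Gamma\le2$. Equality would make $\Gamma$ maximal, whereas $\dot\Gamma\le-\frac34g^2<0$ there. Thus $N<2/3$, which means $2m/r>5/9$. Conversely, if $N<1/2$ at some point, then $F=\kappa-2N>0$ there, and $F$ has two zeros.

With two zeros, the potential for light falls from infinity, rises on $(r_-,r_+)$, and then falls to zero. This gives the first item. By Lemma \ref{le:last}, $\dot f>0$ on $r<r_-$. So $\lambda$ increases strictly from $0$ to $\infty$ there, and (\ref{circ}) gives the second item.
\end{proof}

Near criticality we can also treat the region outside $r_+$.

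\begin{theorem}\label{th:wells}
There is $\eps_1>0$ with the following property. For each fundamental monopole with $\beta=0$ and $\eps<\eps_1$ there is an $L_c$ such that the critical points of the particle potential are exactly:
\begin{enumerate}
\item one minimum, for $0<L<L_c$;
\item one minimum and one inflection point, for $L=L_c$;
\item two minima separated by one maximum, for $L>L_c$.
\end{enumerate}
As $\eps\to0$ we have $L_c^2\to8$ and $r_+\to2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:bps} it suffices to argue along a Coulomb sequence. Theorem \ref{th:rings} covers $r\le r_+$.

By Lemma \ref{le:geom}, $F\to(2-r)/r$ and $1/\lambda\to(r-2)/r^2$ with all derivatives on compact subsets of $r>1$. Thus $r_+\to2$. The limit of $1/\lambda$ has a single critical point, a nondegenerate maximum $1/8$ at $r=4$. So for large $n$, $\lambda$ has a single critical point on $r_+<r\le11$. It is a minimum, with value $L_c^2\to8$.

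For $r\ge11$ we have $N>0.9$ and $N-g\ge3N-2>0.7$. By (\ref{f}), $N\dot f\ge-f$, and therefore
\[
\dot\lambda/\lambda\ge2N-1/(N-g)>0 .
\]
Finally $\lambda\to\infty$ at $r_+$. It also diverges at infinity, since $rAg$ increases. The claim follows from (\ref{circ}).
\end{proof}

The two regions of bound motion seen in \cite{KKL} at $L=4.3$ are thus the general pattern above a threshold, and near criticality a third region never occurs. In the units of that paper the threshold tends to $2\sqrt2\,\alpha$, which is about $3.92$ for their critical coupling $\alpha=1.38585$.

\subsection{Orbits through the quasi--horizon for $\beta\ge0$}

Let $U_{\rm RN}=(1-1/r)^2(\eta+L^2/r^2)$ be the potential of the extremal black hole.

\begin{theorem}\label{th:orbit}
Consider a Coulomb sequence. Fix $E,L>0$ and $r_1>1$ with $E^2>U_{\rm RN}$ on $[1,r_1]$. For large $n$, a geodesic entering at $r_1$ turns at $r_{\min}\sim LA_0/E$ and returns to $r_1$. Moreover:
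\begin{enumerate}
\item The angle it sweeps tends to
\[
\pi+2\int_1^{r_1}\frac{L\,dr}{r^2\sqrt{E^2-U_{\rm RN}}}.
\]
\item The coordinate time it takes is asymptotic to $2R_{\rm opt}/A_0=\eps^{-q+o(1)}$, where $R_{\rm opt}=\int_{\rm core}r\,(A_0/A)\,dx<\infty$.
\item Its proper time, or affine length, inside the quasi--horizon is
\begin{equation}\label{tau}
\tau_{\rm in}\sim\frac{\sqrt\eps}{qE}.
\end{equation}
\item Near the quasi--horizon the outgoing leg has the limiting shape
\begin{equation}\label{kink}
\frac{r-r_*}{\sqrt\eps}=\frac1{2q}\Big(z-1+\frac{1-z^{-2\Delta}}{4\Delta^2}\Big),\qquad
\frac{\varphi-\varphi_*}{\sqrt\eps}=\frac L{2qE}\,(z-1),
\end{equation}
with $0<z<\infty$. The ingoing leg is its mirror image.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a small $r_2>0$ and a large $R$. On $x\le R$ we have $A=O(A_0)\to0$. On $[R,T-R]$ we have $g\ge1/2$ and $A\le e^{-R}+o(1)$. On the rest of the orbit $U\to U_{\rm RN}$. So $E^2-U$ is bounded below by a positive constant on $r_2\le r\le r_1$.

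On $r\le r_2$ define $\psi\in(0,\pi/2]$ by $\sin\psi=LA/(r\sqrt{E^2-\eta A^2})$. Then, uniformly in $n$,
\[
\frac{d\varphi}{dx}=\tan\psi,\qquad \frac{d\ln\sin\psi}{dx}=-1+O(r^2).
\]
There is thus a single turning point $\psi=\pi/2$, at $r_{\min}\sim LA_0/E$. We also have $d\varphi=-(1+O(r_2^2))\,d\psi$ and $\psi(r_2)\to0$. So each leg sweeps $\pi/2+O(r_2^2)+o(1)$ in this region.

Between $r_2$ and $x=R$ the angle tends to zero. On $[R,T-R]$ it is at most $C\int A\,dx\le2CA(T-R)=O(e^{-R})+o(1)$. The remaining part converges to the Reissner--Nordstr\"om integral. Letting $n\to\infty$, and then $R\to\infty$ and $r_2\to0$, proves the first item.

For the times we use $\sqrt{E^2-U}=\sqrt{E^2-\eta A^2}\cos\psi$. Since $\sin\psi\asymp r_{\min}/r$, the integral of $r(1/\cos\psi-1)\,dx$ over $r\le r_2$ is $O(r_{\min})$. The turning point therefore does not affect the leading terms.

In the throat $A_0/A\le Ce^{-x/2}$. Dominated convergence in (\ref{geo}) gives the second item.

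The range $x\le R$ contributes $O(A_0)=o(A_*)$ to the proper time. On $[R,x_*]$ we have $A\le A_*e^{(x-x_*)/2}$, so this range contributes $(1+o(1))A_*/E$ on each leg. With $A_*\sim\sqrt\eps/(2q)$ we obtain (\ref{tau}).

Finally, near $x_*$ we have $dr=(1+o(1))N\,dx$ and $d\varphi=(1+o(1))(LA/E)\,dx$. Integrating (\ref{prof}) gives (\ref{kink}).
\end{proof}

The curve (\ref{kink}) resolves the abrupt bend found in \cite{KKL}. It is radial for $z\to0$, and for $z\to\infty$ it has the Reissner--Nordstr\"om slope $dr/d\varphi=E/L$. The angle $\pi$ shows that the orbit leaves the interior at the antipode of its entry point.

For $\beta=0$, Eq.~(\ref{tau}) reads $\tau_{\rm in}\sim4\sqrt\eps/(3E)$. The estimate $\eps^q$ in Eq.~(3.16) of \cite{LW2} describes the time spent inside a fixed sphere of radius less than $1$. Almost all of $\tau_{\rm in}$ is spent outside any such sphere, in a thin layer below the quasi--horizon.

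Although $K_*\to8$, a falling observer does see large curvature there, as argued in \cite{LW2}. On a radial timelike geodesic the transverse tidal acceleration per unit separation is
\[
-\frac1r\frac{d^2r}{d\tau^2}=\frac1{r^2}\Big(\frac{E^2\Theta}{A^2}+\dot N\Big).
\]
By (\ref{prof}) its value at the quasi--horizon is asymptotic to $4q^2E^2/\sqrt\eps$.

\section{Conclusions and outlook}\label{s:concl}

For a massless Higgs field, the inequalities (\ref{bog}) fix the possible types of light orbits around every fundamental monopole. There is at most one trapping region. It requires $\max(2m/r)>5/9$ and is always present above $3/4$. Near criticality, particles have one or two potential wells according to their angular momentum.

For every Higgs mass the Kretschmann scalar stays bounded at the threshold. Along Coulomb sequences the single number $\Delta$ governs the redshift, the crossing times and the shape of the orbits at the quasi--horizon.

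Several questions remain. For $\beta>0$ we have assumed the Coulomb property, and we have not counted the light rings. The limit with non-Abelian hair at large $\beta$ \cite{LW1} is covered only by Theorem \ref{th:curv}. The constant $\eps_1$ in Theorem \ref{th:wells} comes from compactness and is not explicit. It would be interesting to know whether two wells is the maximum along the whole branch.

\begin{thebibliography}{99}
\bibitem{CBH} P.~V.~P.~Cunha, E.~Berti and C.~A.~R.~Herdeiro, Phys. Rev. Lett. {\bf 119} (2017) 251102.
\bibitem{Hod} S.~Hod, Phys. Lett. B {\bf 776} (2018) 1, arXiv:1710.00836.
\bibitem{Keir} J.~Keir, Class. Quantum Grav. {\bf 33} (2016) 135009.
\bibitem{Guo} M.~Guo, Z.~Zhong, J.~Wang and S.~Gao, \emph{Light rings and long-lived modes in quasi-black hole spacetimes}, arXiv:2108.08967.
\bibitem{mono} G.~'t~Hooft, Nucl. Phys. B {\bf 79} (1974) 276; A.~M.~Polyakov, JETP Lett. {\bf 20} (1974) 194.
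\bibitem{gmono} K.~Lee, V.~P.~Nair and E.~J.~Weinberg, Phys. Rev. D {\bf 45} (1992) 2751; P.~Breitenlohner, P.~Forg\'acs and D.~Maison, Nucl. Phys. B {\bf 383} (1992) 357.
\bibitem{BFM2} P.~Breitenlohner, P.~Forg\'acs and D.~Maison, Nucl. Phys. B {\bf 442} (1995) 126, gr-qc/9412039.
\bibitem{KKL} V.~Kagramanova, J.~Kunz and C.~L\"ammerzahl, \emph{Orbits in the field of a gravitating magnetic monopole}, arXiv:0708.1747.
\bibitem{LW1} A.~Lue and E.~J.~Weinberg, Phys. Rev. D {\bf 60} (1999) 084025, hep-th/9905223.
\bibitem{LW2} A.~Lue and E.~J.~Weinberg, Phys. Rev. D {\bf 61} (2000) 124003, hep-th/0001140.
\bibitem{LZ} J.~P.~S.~Lemos and O.~B.~Zaslavskii, Phys. Rev. D {\bf 76} (2007) 084030.
\bibitem{Oli} T.~A.~Oliynyk, \emph{An existence proof for the gravitating BPS monopole}, arXiv:0810.3735.
\bibitem{BFM3} P.~Breitenlohner, P.~Forg\'acs and D.~Maison, Commun. Math. Phys. {\bf 163} (1994) 141.
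\end{thebibliography}

\end{document}
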